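# Self-averaging gradient estimation removes the system-size noise barrier in neural-network variational optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural quantum states are trained with Monte Carlo gradients, whose noise often decides whether training succeeds. For local states, the variance of the standard estimator scales as the energy variance $\sigma^2$ times the number of sites $N$. The direct and adaptive minimum-variance phase (AMVP) estimators can avoid this factor only for the phase, and the direct estimator stays noisy at current-carrying eigenstates. Here we construct an unbiased estimator of the full gradient that has neither limitation. We consider local Hamiltonians and finite-range networks under a mixing condition that is automatic on chains and ladders. The total variance is then at most $C\sigma^2$, with $C$ independent of $N$, at a cost of $O(N)$ network evaluations. For networks with extensive score fluctuations, this improves by a factor of order $N$ on every self-normalized importance-sampling scheme. It improves on AMVP by the same factor whenever the amplitude carries a fixed share of $\sigma^2$. The gain persists, up to logarithms, at fixed magnetization, and no black-box estimator of linear cost has better worst-case scaling. All results are analytical.

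**Introduction.** Neural-network variational Monte Carlo lowers the energy of a many-body wavefunction by following sampled gradients [1]. Xue, Wang, Wang and Wei recently showed that the choice among unbiased gradient estimators can separate success from failure [2,3]. Their direct estimator differentiates the local energy with respect to the phase, and AMVP mixes it with the standard estimator so as to minimize the variance. The size of these gains was established numerically, and the amplitude force was left unchanged.

Other advances change the sampling. Adaptive importance sampling [4] and blurred sampling [5] control the noise from rare configurations and nodes. Shadow estimators stabilize tensor-network gradients using rotated bases [6]. However, large systems have a source of noise that needs no rare configurations. The standard estimator multiplies two extensive quantities, so energy fluctuations everywhere contaminate the force at each site.

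In this work, we remove this noise while keeping exact unbiasedness and the zero-variance property [7]. We perturb a sample locally, let a Markov chain heal the perturbation, and record the local-energy difference along the way.

The ingredients have a history. Coupled chains estimate differences of solutions of the Poisson equation [8,9] and derivatives of stationary averages [10,11]. In quantum Monte Carlo, synchronized trajectories [12] and spatial partitioning [13] improve the size scaling of energy differences and observables. Our contribution is an estimator for the complete complex gradient, a size-independent bound in terms of the energy variance, and lower bounds for the competing estimators.

**Results.**

**Gradient estimators are currents in configuration space.** Let $\Psi_\theta(R)=\exp[u(R)+\mathrm i\varphi(R)]$ have real parameters $\theta$, Born distribution $p$ and score $O=\nabla_\theta\log\Psi_\theta$. Set $W_{RR'}=H_{RR'}\Psi(R')/\Psi(R)$ and $E_{\rm loc}(R)=\sum_{R'}W_{RR'}$. With $\operatorname{Cov}(f,h)=\langle fh\rangle-\langle f\rangle\langle h\rangle$,

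$$\nabla E=2\operatorname{Re}\operatorname{Cov}(O^*,E_{\rm loc}).\tag{1}$$

Variances of vectors are summed over components, and $V$ denotes the variance of a one-sample estimator. The energy variance is $\sigma^2=\operatorname{Var}E_{\rm loc}$. The AMVP estimator [2] is

$$\begin{aligned}\hat g_\lambda&=2(\operatorname{Re}E_{\rm loc}-E)\nabla u+2(1-\lambda)\operatorname{Im}E_{\rm loc}\nabla\varphi+\lambda\hat g_{\rm dir},\\ \hat g_{\rm dir}&=\sum_{R'}\operatorname{Im}W_{RR'}\,[\nabla\varphi(R)-\nabla\varphi(R')].\end{aligned}\tag{2}$$

The direct term pairs score differences with the current $p\operatorname{Im}W$, whose divergence is $p\operatorname{Im}E_{\rm loc}$. This current carries no amplitude force, and its circulating part survives at an eigenstate. We replace it by a current that derives from a potential and has divergence $p(E_{\rm loc}-E)$.

Consider $N$ spins $s_i=\pm1$ on a $d$-dimensional lattice. Let the blocks $\Lambda_j$ be the translates of a cube of side $\ell$, truncated at open boundaries. In heat-bath dynamics, each block has a unit-rate Poisson clock. When the clock rings, the block is redrawn from $p$ conditioned on the other spins. We couple two copies by sharing their clocks and drawing the new blocks so as to minimize the expected number of disagreeing spins.

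Draw $R\sim p$. For each $j$, redraw $\Lambda_j$ once to obtain $R'_j$. Then run coupled copies $(X_t,Y_t)$ from $(R,R'_j)$ until they meet at time $\tau_j$, using independent random numbers for each $j$. The *healing estimator* is

$$\hat g_{\rm heal}=\operatorname{Re}\sum_j\,[O(R)-O(R'_j)]^*\int_0^{\tau_j}[E_{\rm loc}(X_t)-E_{\rm loc}(Y_t)]\,dt.\tag{3}$$

**Theorem 1.** *For any Hermitian $H$, any network, and any coupling with finite mean meeting time, $\hat g_{\rm heal}$ is unbiased for $\nabla E$. It vanishes identically at every eigenstate.*

Amplitude and phase may share parameters, and no estimate of $E$ is needed. The estimator can also be added to AMVP as a third endpoint, which cannot raise the optimal variance per sample. All proofs are in Methods.

**Local healing removes the system-size factor.** We use two conditions.

- **(L) Locality.** $H$ is a sum of terms of diameter at most $r$, and so is $\log\Psi_\theta$ for every $\theta$. One spin flip changes $u$ and $O$ by at most $K$ in Euclidean norm.
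- **(H) Healing.** Two copies that initially differ only within one block meet at a time $\tau$ with $\Pr(\tau>t)\le Ae^{-\gamma t}$.

Condition (L) describes sum-pooled convolutional networks and other finite-range states, with or without weight sharing. Given (L), condition (H) holds for suitable $\ell$ on every chain and ladder. In any dimension it holds for weak amplitude couplings, or under strong spatial mixing of $p$. It does not restrict the phase.

Below, $c$ and $C$ are positive constants that depend only on $d,r,K,\ell,A,\gamma$, and $N$ is larger than such a constant. A *call* evaluates $\log\Psi$ and $O$ on one configuration. A single local energy already takes order $N$ calls.

**Theorem 2.** *Under (L) and (H), $\hat g_{\rm heal}$ can be computed from one Born sample with at most $CN$ calls on average, and*

$$V_{\rm heal}\le C\sigma^2.\tag{4}$$

**Mixing and reweighting leave the barrier in place.** Write $\sigma^2=\sigma_u^2+\sigma_\varphi^2$ for the variances of the real and imaginary parts of $E_{\rm loc}$. Let $S_u=\operatorname{Var}\nabla u$ and $S_\varphi=\operatorname{Var}\nabla\varphi$. Both are of order $N$ when every spin affects the scores at order one (Lemma 1). Define

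$$V_{\rm dir}=\min_b\operatorname{Var}(\hat g_{\rm dir}-b\operatorname{Im}E_{\rm loc}),$$

where $b$ is a constant vector. Let $V_{\rm IS}$ be the large-batch variance per sample when Eq. (1) is evaluated by self-normalized importance sampling, as in Refs. [4,5].

**Theorem 3.** *Assume (L), (H), separate amplitude and phase parameters, and $S_u,S_\varphi\ge C$. For every $\lambda$ and every sampling distribution,*

$$V_{\rm AMVP}\ge c\,[S_u\sigma_u^2+\min(S_\varphi\sigma_\varphi^2,V_{\rm dir})],\qquad V_{\rm IS}\ge c\,[S_u\sigma_u^2+S_\varphi\sigma_\varphi^2].\tag{5}$$

For a shared trunk, the same bounds hold with $S_u$, $S_\varphi$ and $V_{\rm dir}$ computed from the head parameters.

With extensive scores, healing therefore beats the best possible importance sampling by a factor $cN$, at the same order of cost. It beats AMVP by at least $cN\sigma_u^2/\sigma^2$. If $V_{\rm dir}\ge cN$, as in the current-carrying example below, the gain is at least $c\min(N,N/\sigma^2)$ even for purely phase errors.

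**The gain persists at fixed magnetization.** The lattice calculations of Refs. [2,3] fix the number $M$ of up spins. Adding a multiple of $M$ to $u$ leaves the state projected onto $M=M_0$ unchanged. We use this freedom to arrange $\langle M\rangle=M_0+O(\sqrt N)$ in the unprojected network.

**Theorem 4.** *Let $H$ conserve $M$, and let this unprojected network satisfy (L) and (H). The gradient of the projected state has an unbiased estimator that uses $O(1)$ samples and $O(N)$ calls on average, with*

$$V\le C\sigma^2\log^6N.\tag{6}$$

*Here $\sigma^2$ is the energy variance of the projected state. Theorem 3 also holds for that state, with $c$ and $C$ changed by powers of $\log N$.*

This covers finite-range networks on the half-filled flux ladder, at any flux and with no weak-coupling assumption.

**Single-sample training of a chiral chain.** To see the effect on optimization, take the periodic chain

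$$H=\sum_j[\alpha\,\mathbf S_j\cdot(\mathbf S_{j+1}\times\mathbf S_{j+2})-S_j^x],\qquad \Psi_\theta=\exp\sum_j(x_j+\mathrm iy_j)s_j.\tag{7}$$

Fix a small $\alpha\ne0$ and restrict $|x_j|,|y_j|\le\theta_0$, with $\theta_0$ small and independent of $N$. The ground state is $\theta=0$. Constants in this example may depend on $\alpha$.

Projected gradient descent with $\hat g_{\rm heal}$ reaches mean excess energy $\epsilon$ per site in $O(\log(1/\epsilon))$ steps of **one sample each**, uniformly in $N$. By contrast, at excess energy $\epsilon$ per site, a plain AMVP step needs at least $c\min(N,1/\epsilon)$ samples to halve $|\theta|^2$ in expectation. This holds for every step size and mixing weight.

**No estimator of linear cost scales better.** The size dependence of Eq. (4) is optimal for methods that treat the network as a black box.

**Theorem 5.** *For every $Q$ there is a family of networks satisfying (L) and (H), with $r$ depending only on $Q$, that has the following property. Any algorithm that accesses the network through at most $QN$ calls on average has mean-square gradient error at least $c\sigma^2>0$ on some member. The algorithm may be adaptive, randomized and biased.*

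**Discussion.** AMVP interpolates between an estimator that is quiet near eigenstates and one that is local. Equation (3) has both properties, and it has them for the amplitude as well as the phase.

The construction also fits stochastic reconfiguration. Replacing $E_{\rm loc}$ by $O$ in the same runs estimates the metric. By linearity, the noise in the reconfiguration equation at a fixed update $v$ is that of Eq. (3) applied to $E_{\rm loc}-v\cdot O$. Its variance is at most $C\operatorname{Var}(E_{\rm loc}-v\cdot O)$, so the strong zero-variance principle [14] is retained.

These are scaling results. The constants can grow rapidly with the receptive field and the amplitude couplings. We report no simulations, so the size at which healing becomes faster in practice remains open. Dense networks and molecular Hamiltonians are covered only by Theorem 1, and (H) can fail when $p$ has long-range correlations.

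**Methods.** A function is *local* if it is a sum of terms of diameter at most $3r$. Under (L), $O$, $E_{\rm loc}$ and $\hat g_{\rm dir}$ are local. Let $R^i$ be $R$ with spin $i$ flipped. Let $f_i$ be the value of $f$ at $s_i=+1$ minus its value at $s_i=-1$, and set

$$\|f\|_\partial^2=\sum_i\max_R|f_i(R)|^2.$$

Each spin value has conditional probability at least $\kappa=1/(1+e^{2K})$. Hence every pattern on a bounded number of sites has probability at least $c$.

**Unbiasedness.** For a vector $f$ and a scalar $h$, define

$$\hat C(f,h)=\sum_jZ_j,\qquad Z_j=\tfrac12[f(R)-f(R'_j)]\int_0^{\tau_j}[h(X_t)-h(Y_t)]\,dt.$$

Then $\hat g_{\rm heal}=2\operatorname{Re}\hat C(O^*,E_{\rm loc})$.

Let $\mathsf E_j$ average over $\Lambda_j$ given the other spins. The generator $\mathcal L=\sum_j(\mathsf E_j-1)$ is reversible and irreducible, so $G=\int_0^\infty e^{t\mathcal L}(h-\langle h\rangle)\,dt$ solves $-\mathcal LG=h-\langle h\rangle$. Given the spins outside $\Lambda_j$, the configurations $R$ and $R'_j$ are independent and identically distributed. Therefore

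$$\operatorname{Cov}(f,h)=\sum_j\langle f\,(1-\mathsf E_j)G\rangle=\tfrac12\sum_j\mathbb E\,[f(R)-f(R'_j)][G(R)-G(R'_j)].$$

Since $\mathbb E\tau_j<\infty$, Fubini's theorem shows that the integral in $Z_j$ has conditional mean $G(R)-G(R'_j)$, as in Refs. [8,9]. Thus $\hat C$ is unbiased. At an eigenstate $E_{\rm loc}$ is constant and every integrand vanishes. This proves Theorem 1.

The same proof applies on any finite configuration space. One lets each $\mathsf E_j$ average over the cells of a partition, chosen so that $\mathcal L$ is irreducible.

**When healing holds.** We use the standard path-coupling argument [15,16]. For $i\notin\Lambda_j$, take two boundary conditions that differ only at $i$. Let $k_{ij}$ be the largest possible expected number of disagreements in $\Lambda_j$ under their optimal coupling.

Suppose the copies disagree on a set $\mathcal D$. By the triangle inequality for optimal couplings, updating $\Lambda_j$ changes $|\mathcal D|$ on average by at most $\sum_{i\in\mathcal D\setminus\Lambda_j}k_{ij}-|\mathcal D\cap\Lambda_j|$. Each site lies in $\ell^d$ blocks. Hence (H) holds with $A=\ell^d$ whenever

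$$\gamma=\ell^d-\max_i\sum_jk_{ij}>0.$$

Only $O(\ell^{d-1})$ terms of the sum are nonzero. The three cases quoted in Results follow.

- *Weak amplitude couplings.* Take $\ell=1$. The boundedly many nonzero $k_{ij}$ tend to zero with the couplings in $u$.
- *Chains and ladders.* Order a ladder rung by rung, so that it becomes a chain. Cut the block into segments of $r$ sites. Read away from $i$, the two conditional laws are Markov chains with identical transitions after the first segment. Every transition probability is at least $\kappa^r$, so the chains can be merged after a geometric number of segments. Thus $k_{ij}$ is bounded independently of $\ell$, and a large $\ell$ suffices.
- *Strong spatial mixing.* This means that flipping a boundary spin $i$ changes the marginal on any $U\subset\Lambda_j$ by at most $C|U|e^{-c\,\mathrm{dist}(i,U)}$ in total variation, uniformly in $\ell$. Take $U$ to be the sites farther than $C\log\ell$ from $i$. Then $k_{ij}=O(\log^d\ell)$, and a large $\ell$ again suffices.

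**Fluctuations of local functions.**

**Lemma 1.** *For any $f$ and $q\ge2$, $\langle|f-\langle f\rangle|^q\rangle^{1/q}\le Cq\|f\|_\partial$. If $f$ is local, then also $\|f\|_\partial^2\le C\operatorname{Var}f$.*

*Proof.* A nonconstant eigenfunction $F$ of $\mathcal L$ differs on some pair $R,R^i$. By (H),

$$|e^{t\mathcal L}F(R)-e^{t\mathcal L}F(R^i)|\le2A\max|F|\,e^{-\gamma t}.$$

So the spectral gap is at least $\gamma$ (compare Ref. [17]), and every function $F$ obeys

$$\operatorname{Var}F\le\frac1{2\gamma}\sum_j\mathbb E|F(R)-F(R'_j)|^2.$$

This gives the case $q=2$. For higher moments we follow Ref. [18]. Center $f$, let $m_q=\langle|f|^q\rangle^{1/q}$, and take $F=|f|^{q/2}$. Then $m_q^q-m_{q/2}^q\le Cq^2\|f\|_\partial^2m_q^{q-2}$, so $m_q^2\le m_{q/2}^2+Cq^2\|f\|_\partial^2$. Iterating over powers of two proves the first claim.

Call two sites *far* if their distance exceeds $6r$, and *near* otherwise. Mark sites independently with probability $1/2$, and let $I$ contain the marked sites with no other mark near them. Any given site, or far pair, lies in $I$ with probability at least $c$.

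Given $I$ and the spins outside it, the spins in $I$ are independent with variances at least $c$. A local $f$ is affine in their occupations $(1+s_i)/2$, with slopes $f_i$. Hence $\operatorname{Var}f\ge c\sum_i\langle|f_i|^2\rangle$. Each $f_i$ depends on boundedly many spins, so $\langle|f_i|^2\rangle\ge c\max|f_i|^2$. ∎

**Variance and cost of the healing estimator.**

> **Algorithm 1.** Healing: one gradient sample.
> 1. Draw $R\sim p$. For each block, draw $R'_j$ and start an independent coupled run.
> 2. Process only the clock rings close to the current disagreement.
> 3. When a spin is needed, evaluate the last ring that covered it, recursively, and store the result. If there is no such ring, read the spin from $R$.
> 4. Integrate the local-energy difference until the copies meet, and return Eq. (3).

At each ring we draw the first copy from its own conditional law, and then the second copy given the first. The first copy therefore evolves autonomously, which justifies step 3. By locality, unread spins may be set arbitrarily in every call.

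Let $f$ and $h$ be local, with $|f_i|\le C$. Put $\delta_k=\max|h_k|$ and $T_{ik}=e^{-c|i-k|}$. Write $\|\cdot\|_{\rm run}$ for the root mean square over a run's random numbers at fixed $R$.

**Lemma 2.** *Each run takes $O(1)$ calls on average. With common random numbers for $R$ and $R^i$,*

$$\|Z_j(R)\|_{\rm run}\le C(T\delta)_j,\qquad \|Z_j(R)-Z_j(R^i)\|_{\rm run}\le CT_{ij}(T\delta)_j.\tag{8}$$

*Proof.* Let $a=\ell+3r$. An update involves only spins within $a$ of its center. The difference $h(X)-h(Y)$ involves only spins within $a$ of the disagreement.

A *chain* is a time-ordered sequence of rings whose consecutive centers are at most $2a$ apart. Let $z$ bound the number of centers within distance $2a$ of a point. The mean number of chains of $m$ rings in $[0,n]$ from a given center is at most $(zn)^m/m!$. For $m=\lceil e^2z\rceil n$, this is at most $e^{-m}$.

Call a positive integer $n$ *good* if $\tau_j\le n$ and no such chain starts within $6am$ of $j$. By (H) and a union bound, $n$ fails to be good with probability at most $Ce^{-cn}$. The smallest good integer $n_*$ therefore has an exponential tail, uniformly in $R$.

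For good $n$, the disagreement spreads only along chains and stays within $2am$ of $j$. The run needs spins within a further $2a$. Step 3 follows chains backward from these spins, so it stays within $6am$ of $j$.

The run thus uses only a space-time region of size $Cn_*$ in each direction. Its cost is polynomial in $n_*$ and in the number of rings in that region. Poisson moments and the exponential tail make the mean cost bounded. Moreover,

$$|Z_j|\le Cn_*\sum_k\delta_k\,\mathbf 1\{|j-k|\le Cn_*\},$$

and flipping spin $i$ can change $Z_j$ only if $|i-j|\le Cn_*$ for both runs. Minkowski's inequality and the tail of $n_*$ give Eq. (8). ∎

The matrix $T$ has bounded row and column sums, and hence bounded norm. Given $R$, the runs are independent, so the conditional variance of $\hat C$ is at most $C|T\delta|^2$. By Eq. (8), flipping spin $i$ changes the conditional mean by at most $C(T^2\delta)_i$. Both parts of Lemma 1 now give

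$$\operatorname{Var}\hat C(f,h)\le C|T\delta|^2+C|T^2\delta|^2\le C\|h\|_\partial^2\le C\operatorname{Var}h.\tag{9}$$

This proves Theorem 2.

**Lower bounds for AMVP and importance sampling.**

**Lemma 3.** *Let $f,v$ be real local vectors with $|f_i|\le C$, and let $h$ be a real local scalar. Then*

$$\operatorname{Var}(fh+v)\ge(c\|f\|_\partial^2-C)\|h\|_\partial^2.$$

*Proof.* Condition as in Lemma 1. Then $fh+v$ is quadratic in independent occupations. The product of the centered occupations $i$ and $k$ has coefficient $f_ih_k+f_kh_i$. These products are orthogonal to each other and to affine functions, so

$$\operatorname{Var}(fh+v)\ge c\sum_{i,k\ {\rm far}}\langle|f_ih_k+f_kh_i|^2\rangle.$$

Summing over all pairs gives, pointwise,

$$\sum_{i,k}|f_ih_k+f_kh_i|^2=2\sum_{i,k}|f_i|^2h_k^2+2\Big|\sum_if_ih_i\Big|^2.$$

Near pairs contribute at most $C\|h\|_\partial^2$ to either double sum. For a far pair, $f_i$ and $h_k$ depend on disjoint bounded sets, so $\langle|f_i|^2h_k^2\rangle\ge c\max|f_i|^2\max h_k^2$. Summing proves the claim. ∎

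By Lemmas 1 and 3, the amplitude components of Eq. (2) have variance at least $cS_u\sigma_u^2$. The phase components have the form

$$F=(1-\lambda)F_0+\lambda\hat g_{\rm dir}+b\operatorname{Im}E_{\rm loc},\qquad F_0=2\operatorname{Im}E_{\rm loc}\,(\nabla\varphi-\langle\nabla\varphi\rangle),$$

with a constant vector $b$. Lemma 3 gives $\operatorname{Var}F\ge c(1-\lambda)^2S_\varphi\sigma_\varphi^2$. Lemma 1 with $q=4$ gives $\operatorname{Var}F_0\le CS_\varphi\sigma_\varphi^2$. Consequently,

$$\lambda^2V_{\rm dir}\le\operatorname{Var}[F-(1-\lambda)F_0]\le C\operatorname{Var}F.$$

One of $|\lambda|$ and $|1-\lambda|$ is at least $1/2$, which proves the first bound in Eq. (5).

For importance sampling, put $U=2\operatorname{Re}[(O-\langle O\rangle)^*(E_{\rm loc}-E)]-\nabla E$. Linearizing the self-normalized estimator with sampling law $\pi$ gives $V_{\rm IS}=\sum_Rp^2|U|^2/\pi$. The Cauchy–Schwarz and Hölder inequalities yield

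$$V_{\rm IS}\ge\langle|U|\rangle^2\ge\langle|U|^2\rangle^3/\langle|U|^4\rangle.$$

Let $\Sigma=S_u\sigma_u^2+S_\varphi\sigma_\varphi^2$. Lemma 3 gives $\langle|U|^2\rangle\ge c\Sigma$, and Lemma 1 with $q=8$ gives $\langle|U|^4\rangle\le C\Sigma^2$. This proves Theorem 3.

**Fixed magnetization.** Let $\nu=p(\,\cdot\,|M=M_0)$ and $L=\log N$. Averages without a subscript still refer to $p$. Since $\kappa N\le\langle M\rangle\le(1-\kappa)N$, the sector has at least $cN$ spins of each sign.

*Fluctuations in the sector.* Fix a pattern on boundedly many sites. Condition on everything outside a set of $cN$ mutually far sites that avoids the pattern. Then $M$ is a constant plus a sum of independent Bernoulli variables with parameters in $[\kappa,1-\kappa]$.

Since $\operatorname{Var}M\le CN$, there is probability at least $c$ that the pattern occurs and the conditional mean of $M$ is within $C\sqrt N$ of $M_0$. The local limit theorem [19] approximates the point probabilities of such a sum by the Gaussian density, uniformly up to $o(N^{-1/2})$. Hence

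$$c/\sqrt N\le p(\text{pattern},\,M=M_0)\le p(M=M_0)\le C/\sqrt N.$$

So bounded patterns have $\nu$-probability at least $c$, and $\nu\le C\sqrt N\,p$. Lemma 1 with $q=8+L$ then gives, for any $f$,

$$\langle|f-\langle f\rangle|^8\rangle_\nu^{1/8}\le CL\|f\|_\partial.\tag{10}$$

Because $M$ is constant in the sector, centered moments under $\nu$ obey this bound with $\|f\|_*=\min_\beta\|f-\beta M\|_\partial$.

For the lower bounds, replace sites by far pairs $e=(i,k)$. Mark each pair with probability $1/N$, and keep those with no other marked pair near them. One pair is kept with probability at least $c/N$, and two mutually far pairs with probability at least $c/N^2$.

Condition on the other spins and on the magnetization of each kept pair. The antiparallel pairs become independent two-state variables. Local functions are affine in them, with slopes $f_e=\mathbf 1\{s_i\ne s_k\}(f_i-f_k)$. The proofs of Lemma 3 and of the second part of Lemma 1 therefore apply with $\sum_i$ replaced by $N^{-1}\sum_e$.

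To compare norms, let $\Delta_{ik}=\max_{R,R'}|f_i(R)-f_k(R')|$, which equals $\max|f_e|$ for far pairs. Choosing $\beta$ to be a value of $f_k$ for the best $k$ gives

$$\|f\|_*^2\le N^{-1}\sum_{i,k}\Delta_{ik}^2\le CN^{-1}\sum_e\max|f_e|^2.$$

In the last step, near pairs are bounded by averaging $\Delta_{ik}^2\le2\Delta_{il}^2+2\Delta_{lk}^2$ over sites $l$ far from both.

Thus $\|f\|_*^2\le C\operatorname{Var}_\nu f$ for local $f$, and Lemma 3 holds under $\nu$ with $\|\cdot\|_*$. With Eq. (10), the proof of Theorem 3 carries over at the cost of powers of $L$.

*The estimator.* Take $f=O^*$ and $h=E_{\rm loc}-\beta M$. The target $\operatorname{Cov}_\nu(f,h)$ does not depend on $\beta$. We first construct single-flip currents $J_i$ with

$$\sum_iJ_i=h-\langle h\rangle,\qquad p(R)J_i(R)=-p(R^i)J_i(R^i).\tag{11}$$

With the spins outside $\Lambda_j$ fixed, $p\,(G-\mathsf E_jG)$ sums to zero over the block patterns. It is therefore the divergence of a flow along a fixed spanning tree of single flips. Dividing by $p$ and summing over blocks gives Eq. (11).

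Each $J_i$ combines boundedly many within-block differences of $G$, with bounded coefficients that depend only on nearby spins. Replacing each difference by its own run gives independent unbiased estimates $\hat J_i$. They obey Eq. (8) by the proof of Lemma 2.

Let $w_k(R)=p(R^k)/[p(R)+p(R^k)]$. The subscripts $\uparrow$ and $\downarrow$ denote sums over the up and down spins. Equation (11) and detailed balance give

$$\langle J_\uparrow\rangle=-\langle J_\downarrow\rangle=\operatorname{Cov}(M,h),\qquad\langle w_\uparrow\rangle=\langle w_\downarrow\rangle.\tag{12}$$

Define $\bar f(R)=\sum_{k\downarrow}w_k(R)f(R^k)/w_\downarrow(R)$. Draw $R$ and $\tilde R$ independently from $\nu$, and choose an up spin $k$ of $R$ with probability $w_k/w_\uparrow$. Using common random numbers at $R$ and $R^k$, set

$$\hat C_\nu=\sum_{i\uparrow}\hat J_i(R)[f(R)-\bar f(R^i)]+[f(R)-f(\tilde R)]\Big[\hat J_\downarrow(R)-\frac{w_\uparrow(R)}{w_\downarrow(R^k)}\hat J_\downarrow(R^k)\Big].\tag{13}$$

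The gradient estimate is $2\operatorname{Re}\hat C_\nu$. All the $\bar f(R^i)$ follow from single flips and nearby double flips of $R$, so the cost is $O(N)$ calls.

To check the mean, shift $f$ so that $\langle f\rangle_\nu=0$. Let $R$ run over the sector $M_0$ and $R'$ over the sector $M_0-1$. By Eq. (11) and detailed balance,

$$\begin{aligned}\sum_Rp(R)\sum_{i\uparrow}J_i(R)\bar f(R^i)&=-\sum_{R'}p(R')J_\downarrow(R')\bar f(R')\\&=-\sum_Rp(R)f(R)\sum_{k\uparrow}\frac{w_k(R)J_\downarrow(R^k)}{w_\downarrow(R^k)}.\end{aligned}$$

The terms of Eq. (13) containing $\bar f(R^i)$ and $\hat J_\downarrow(R^k)$ thus cancel on average. The remainder has mean $\langle f(J_\uparrow+J_\downarrow)\rangle_\nu=\operatorname{Cov}_\nu(f,h)$.

*Its variance.* Put $\omega=\|h\|_\partial+|\operatorname{Cov}(M,h)|$ and $\Gamma(R)=\sum_{i\uparrow}J_i(R)[f(R)-f(R^i)]$. By Eq. (8), $\Gamma$, $J_\uparrow$ and $J_\downarrow$ have $\|\cdot\|_\partial\le C\omega$. By Eqs. (10) and (12), $\Gamma-\langle\Gamma\rangle$, $J_\uparrow$ and $J_\downarrow$ have eighth-moment norms at most $CL\omega$ under $\nu$.

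The function $\bar f-f$ is bounded, and one flip from the sector changes it by $O(1/N)$. The first term of Eq. (13) therefore has conditional mean $\Gamma-(\bar f-f)J_\uparrow+O(\omega)$ and conditional variance $O(\omega^2)$. Its total variance is at most $CL^2\omega^2$.

In the second term, write the last bracket as

$$(1-\rho)\hat J_\downarrow(R)+\rho\,[\hat J_\downarrow(R)-\hat J_\downarrow(R^k)],\qquad\rho=w_\uparrow(R)/w_\downarrow(R^k)\le C.$$

By Eqs. (10) and (12), $f(R)-f(\tilde R)$ and $1-\rho$ have eighth-moment norms at most $CL\sqrt N$ and $CL/\sqrt N$. At fixed $R$, we have $\|\hat J_\downarrow\|_{\rm run}\le|J_\downarrow|+C\omega$. Each $k$ has probability at most $C/N$, so Eq. (8) bounds the mean square of $\hat J_\downarrow(R)-\hat J_\downarrow(R^k)$ at fixed $R$ by $C|T^2\delta|^2/N\le C\omega^2/N$. Hölder's inequality gives $\operatorname{Var}\hat C_\nu\le CL^6\omega^2$.

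It remains to choose $\beta$. Let $\beta_0$ minimize the $p$-variance of $h_0=E_{\rm loc}-\beta_0M$. Then $\operatorname{Cov}(M,h_0)=0$ and $\operatorname{Var}h_0\le C\|E_{\rm loc}\|_*^2\le C\sigma^2$.

From an independent unprojected sample, compute $\beta=\hat C(M,E_{\rm loc})/\hat C(M,M)$ with shared runs. Repeat until the denominator exceeds a small fixed multiple of $N$. Since $\operatorname{Var}M$ is of order $N$, Eq. (9) shows that each attempt succeeds with probability at least $1/2$.

By linearity, $\beta-\beta_0=\hat C(M,h_0)/\hat C(M,M)$, whose mean square is at most $C\sigma^2/N^2$. Finally, $\omega\le\|h_0\|_\partial+CN|\beta-\beta_0|$, so $\mathbb E\omega^2\le C\sigma^2$. Equation (13) is unbiased for each $\beta$, and Theorem 4 follows.

**Chiral chain.** Each chirality operator equals $\pm\frac{\mathrm i}4(P-P^{-1})$, where $P$ permutes three spins cyclically. It annihilates the $x$-polarized state and has norm $\sqrt3/4$. Each chiral term is therefore bounded below by $-\frac{\sqrt3}4|\alpha|$ times the number of its spins pointing along $-x$. So $\theta=0$ is the ground state for small $\alpha$.

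The field contributes $-\cos(2y_j)/[2\cosh(2x_j)]$ to the energy, with Hessian $2$ at the origin. The chiral terms contribute a Hessian of norm $O(\alpha)$. For small $\alpha$ and $\theta_0$, the spectrum of $\nabla^2E$ thus lies in $[1,3]$.

The Born distribution is a product, so (H) holds. Each slope of $E_{\rm loc}$ vanishes at $\theta=0$ and is Lipschitz in nearby parameters, giving $\sigma^2\le C|\theta|^2$. Conversely, Bessel's inequality in Eq. (1) gives $C\sigma^2\ge|\nabla E|^2\ge|\theta|^2$.

By Theorem 2, a projected step of size $\eta$ obeys $\mathbb E|\theta'|^2\le(1-2\eta+C\eta^2)|\theta|^2$. A small constant $\eta$ gives the stated convergence.

At $\theta=0$, the direct estimate for $y_j$ is

$$\pm\tfrac\alpha4(2s_{j+1}-2s_{j-1}-s_{j+2}+s_{j-2}),$$

with variance $5\alpha^2/8$. By continuity, the variance exceeds $\alpha^2/2$ for small $\theta_0$. Distant components are independent, so their covariance matrix has bounded norm. Subtracting $b\operatorname{Im}E_{\rm loc}$ lowers its trace by at most its largest eigenvalue. Hence $V_{\rm dir}\ge cN$, and Theorem 3 gives $V_{\rm AMVP}\ge cN\min(\sigma^2,1)$.

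For an unprojected step with $B$ independent samples, minimizing over the step size gives

$$\mathbb E|\theta'|^2\ge\frac{|\theta|^2}{1+B|\nabla E|^2/V_{\rm AMVP}}.$$

Since $|\theta|^2$, $|\nabla E|^2$ and $\sigma^2$ are all of order $N\epsilon$, halving requires $B\ge c\min(N,1/\epsilon)$.

**Optimality.** We use a Gaussian average-case argument of the kind standard in information-based complexity [20]. On a ring, take $H=-2\sum_jS_j^x$ and $\Psi=e^{\mathrm i\theta\cdot\chi(R)}$. Here $\chi$ lists the $n=2^rN$ nonconstant spin products of diameter at most $r$, and $2^r\ge2Q$. The Born distribution is uniform, so (L) and (H) hold for all $\theta$.

Draw the entries of $\theta$ independently from a centered Gaussian of small variance $\zeta^2$. Each call reveals one linear function of $\theta$. Given the algorithm's record, let $\Pi$ project onto the orthogonal complement of the queried directions. Then $\Pi\theta$ is a centered Gaussian with covariance $\zeta^2\Pi$, and $\mathbb E\operatorname{tr}\Pi\ge n/2$.

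Let $\chi_j$ retain the entries of $\chi$ that contain spin $j$. Then $E=-\sum_j\langle\cos(2\theta\cdot\chi_j)\rangle$, and

$$\nabla^2E\succeq4-\Xi,\qquad\Xi=4\sum_j\big\langle[1-\cos(2\theta\cdot\chi_j)]\chi_j\chi_j^{\mathsf T}\big\rangle\succeq0,$$

with $\mathbb E\operatorname{tr}\Xi\le C\zeta^2n$. For any output $\hat g$ and small $\zeta$, Gaussian integration by parts gives

$$\mathbb E[\Pi\theta\cdot(\nabla E-\hat g)]=\zeta^2\,\mathbb E\operatorname{tr}(\Pi\nabla^2E)\ge\zeta^2(2n-C\zeta^2n)\ge\zeta^2n.$$

Since $\mathbb E|\Pi\theta|^2\le\zeta^2n$, Cauchy–Schwarz yields $\mathbb E|\hat g-\nabla E|^2\ge\zeta^2n$. As for the chiral chain, $\sigma^2\le C|\theta|^2$, so $\mathbb E\sigma^2\le C\zeta^2n$. Some $\theta$ therefore has mean-square error at least $c\sigma^2>0$, which proves Theorem 5.

**Data availability.** No data were generated.
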